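\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mm}[1]{\mathbf{m}^{(#1)}}
\newcommand{\xx}[1]{\mathbf{x}^{(#1)}}
\newcommand{\zz}[1]{\mathbf{z}^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\df}{\overset{\mathrm{def}}{=}}

\begin{document}

\title{A duality proof of the convergence of the TAP iteration for the
Sherrington--Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}
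\maketitle

\section{Introduction}

Thouless, Anderson and Palmer \cite{TAP} proposed a closed system of equations
for the magnetizations of the Sherrington--Kirkpatrick model. In this model, a
configuration $\sigma\in\{-1,1\}^N$ has Gibbs weight proportional to
\[
\exp\Big[\beta\sum_{i<j}g_{ij}\sigma_i\sigma_j+h\sum_i\sigma_i\Big].
\]
Here $\beta,h>0$, the matrix $\bg=(g_{ij})$ is symmetric with zero diagonal,
and its entries above the diagonal are independent centered Gaussians of
variance $1/N$. The TAP equations for the Gibbs means $m_i$ of the spins are
the large-$N$ approximations
\begin{equation}\label{TAP}
m_i\approx\tanh\Big(h+\beta\sum\nolimits_j g_{ij}m_j-\beta^2(1-q)m_i\Big),
\end{equation}
where, with $Z$ a standard Gaussian, $q\in(0,1)$ is determined by
\begin{equation}\label{q}
q=E\tanh^2(h+\beta\sqrt q Z);
\end{equation}
see \cite[Proposition 1.3.8]{Tal}. The last term in (\ref{TAP}) is the Onsager
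term. Its purpose, according to \cite{MPV}, is to turn $\sum_jg_{ij}m_j$ into a
cavity field, that is, a sum whose coefficients no longer depend on the $i$-th
row of $\bg$.

Bolthausen \cite{Bo} introduced a two-step iteration for (\ref{TAP}) and proved
that it converges up to and including the de Almeida--Thouless (AT) line
\cite{AT}. We give a short, self-contained proof of his theorem.

The idea is as follows. For a random vector $\bv$, let $(K\bv)_i$ be the sum
$\sum_jg_{ij}v_j$ after each $v_j$ has been averaged over the $i$-th row. Given
the other entries of $\bg$, this is exactly Gaussian. Multiplying out a product
of two differences shows that
\begin{equation}\label{idea}
\bg\approx K+K^*
\end{equation}
as bilinear forms on vectors that depend only weakly on each row. One Gaussian
integration by parts identifies the contribution of the adjoint $K^*$ as the
Onsager term. Hence the difference between the TAP field and the cavity field
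is asymptotically orthogonal to every such vector. It is itself such a vector,
so it tends to zero.

The original proof conditions $\bg$ on its action on the orthonormalized
iterates. Bayati and Montanari \cite{BM} extended this technique to approximate
message passing, and it was streamlined in \cite{Bo2,LW,Re}. The most direct
version known to us, by Reeves \cite{Re}, still builds a Gram--Schmidt basis
along a comparison process, extracts independent Gaussian vectors from its
image under the matrix, and estimates the coupling error through a
nondegenerate covariance matrix of the whole history. Proofs without this
conditioning work out in detail how the iterates depend on the disorder. They
use expansions in trees or diagrams \cite{BLM,JP}, Taylor expansion along
self-avoiding paths \cite{CT}, bounds on derivatives of all orders \cite{GSS},
or cancellations in traces of matrix products \cite{BHX}; see also
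\cite{DGPZ} for the dynamical cavity method. Most of these papers obtain more
general or more quantitative results than ours, but none of these steps is
needed for Bolthausen's theorem. We never differentiate or expand an iterate as
a function of $\bg$, and we never condition on one. Our induction passes from
level $k$ to level $k+1$ without using the earlier levels.

Several ingredients have precedents. The closest result is the leave-one-out
representation of Bao, Han and Xu \cite{BHX}, of which (\ref{key}) below is a
mean square variant. Estimates like Lemma \ref{stable}~a), and their use in a
law of large numbers, appear in Chen and Tang \cite{CT}. The Onsager term is
obtained by integration by parts in \cite{Cha,GSS}. The splitting (\ref{idea})
is a finite-$N$ analogue of writing a semicircular element as creation plus
annihilation \cite{VDN}. Jones and Pesenti \cite{JP} have such a splitting on
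tree diagrams, and identify its second half with the Onsager term. What we have
not found elsewhere is the direct proof of (\ref{idea}) in Lemma \ref{dual},
and its use with the error itself as the test vector.

Our notation is the following. Throughout, $N\ge2$. On $\mathbb R^N$ we use
\[
\ip{\bu}{\bv}\df\frac1N\sum_{i=1}^Nu_iv_i,\qquad \|\bv\|^2\df\ip{\bv}{\bv},
\]
and real functions act on vectors coordinatewise. Put
\[
\Th(x)\df\tanh(h+\beta x),\qquad b\df\beta(1-q).
\]
Since $\Th'=\beta(1-\Th^2)$, the function $\Th$ is $\beta$-Lipschitz, and
$E\Th'(\sqrt qZ)=b$. The letters $Z,Z'$ denote independent standard Gaussians,
with expectation $E$. Expectation over $\bg$ is $\E$, and
$|X|_p\df(\E|X|^p)^{1/p}$. We write
\[
X\doteq Y\quad\text{if}\quad\lim_{N\to\infty}\E|X-Y|=0.
\]
For uniformly bounded variables, this is equivalent to $X-Y\to0$ in
probability, and also to $X-Y\to0$ in $L^2$. Constants $C$ may change from line
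to line and never depend on $N$.

\section{The recursive scheme and its convergence}

The iteration starts from $\mm0\df\mathbf0$ and
$\mm1\df(\sqrt q,\dots,\sqrt q)$, and continues with
\[
\xx k\df\bg\mm k-b\,\mm{k-1},\qquad \mm{k+1}\df\Th(\xx k),\qquad k\ge1.
\]
The AT condition is $\lambda\le1$, where
\[
\lambda\df\beta^2E\cosh^{-4}(h+\beta\sqrt qZ)=E\Th'(\sqrt qZ)^2>0.
\]
We prove Theorem 2.1 of \cite{Bo}, with explicit constants in the second part.

\begin{theorem}\label{main}
Let $\beta,h>0$. If $\lambda\le1$, then
\[
\lim_{k,k'\to\infty}\limsup_{N\to\infty}\E\|\mm k-\mm{k'}\|^2=0.
\]
If $\lambda<1$, then for every $k\ge0$,
\[
\limsup_{N\to\infty}\E\|\mm{k+1}-\mm k\|^2\le2q\lambda^{k-1}.
\]
\end{theorem}

As in \cite{Bo}, we deduce this from the limits of the inner products of the
iterates, which are generated by a function $\psi$. For $0\le t\le q$, let
$\psi(t)$ be the expectation of $\Th(X)\Th(Y)$, where $(X,Y)$ is a centered
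Gaussian pair with variances $q$ and covariance $t$. Equivalently,
\[
\psi(t)=E\Big[\big(E_{Z'}\Th(\sqrt tZ+\sqrt{q-t}\,Z')\big)^2\Big].
\]
This function is continuous. By (\ref{q}) and Jensen's inequality, it maps
$[0,q]$ into itself, and $\psi(q)=q$. Set
\[
\rho_1\df\sqrt q\,E\Th(\sqrt qZ),\qquad\rho_{k+1}\df\psi(\rho_k).
\]
Here $\rho_1\ge0$ because $\tanh(h+y)+\tanh(h-y)>0$ for all $y$, and
$\rho_1\le q$ by the Cauchy--Schwarz inequality.

\begin{lemma}\label{rho}
We have $0\le q-\rho_k\le q\lambda^{k-1}$ for all $k\ge1$. If $\lambda\le1$,
then $\rho_k\to q$.
\end{lemma}

\begin{proof}
For $0\le t<q$, the strict Poincar\'e inequality of Lemma \ref{gauss}~b),
applied in $Z'$, gives
\begin{equation}\label{contr}
q-\psi(t)=E\Var_{Z'}\Th(\sqrt tZ+\sqrt{q-t}\,Z')
<(q-t)\,E\Th'(\sqrt qZ)^2=\lambda(q-t).
\end{equation}
Together with $\psi(q)=q$, this proves the first claim. If $\lambda\le1$, then
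(\ref{contr}) shows that $\psi(t)>t$ for $t<q$. So $\rho_k$ increases to a fixed
point of $\psi$, which can only be $q$.
\end{proof}

\begin{proposition}\label{overlap}
For all $\beta,h>0$ and $k\ge1$,
\begin{align}
\|\mm k\|^2&\doteq q,\label{norm}\\
\ip{\mm j}{\mm k}&\doteq\rho_j,\qquad1\le j<k.\label{inner}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{overlap}]
For $1\le k<k'$, expanding the square gives
\[
\lim_{N\to\infty}\E\|\mm k-\mm{k'}\|^2=2(q-\rho_k).
\]
Both claims now follow from Lemma \ref{rho}, apart from the case $k=0$ of the
second one. In that case $\|\mm1-\mm0\|^2=q\le2q/\lambda$.
\end{proof}

\begin{remark}
Proposition 2.5 of \cite{Bo} states (\ref{norm}) and (\ref{inner}) with
Gaussian tail bounds. The theorem does not involve these bounds, and we do not
reprove them.
\end{remark}

It remains to prove Proposition \ref{overlap}. The AT condition plays no
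further role.

\section{Averaging over the interaction variables of one site}

Let $\F_i\df\sigma(g_{st}:s,t\ne i)$, and let $\E_i$ be the conditional
expectation given $\F_i$. Thus $\E_i$ integrates out the $i$-th row and column
of $\bg$. These operators are contractions of $L^1$ and $L^2$, and they commute
by Fubini's theorem. Put $\Delta_iX\df X-\E_iX$. As $\E_i$ is an orthogonal
projection,
\begin{equation}\label{best}
|\Delta_iX|_2\le|X-Y|_2\qquad\text{for every $\F_i$-measurable }Y.
\end{equation}

We consider random vectors $\bv=\bv(\bg)\in\mathbb R^N$, given for every $N$.
Such a vector is \emph{equivariant} if relabeling the sites relabels its
coordinates: $v_i\big((g_{\pi(s)\pi(t)})_{s,t}\big)=v_{\pi(i)}(\bg)$ for all
permutations $\pi$. The law of $\bg$ is invariant under relabeling. So in
expectations involving equivariant vectors, any two distinct sites may be
replaced by $1$ and $2$. For example, $\E\ip\bu\bv=\E u_1v_1$.

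We call $\bv$ \emph{stable} if it is equivariant and
\begin{equation}\label{def}
|v_j|_2\le C,\qquad|\Delta_iv_j|_2\le CN^{-1/2}\qquad(i\ne j).
\end{equation}
The stable vectors form a linear space. We call $\bv$ \emph{bounded} if all its
coordinates lie in $[-1,1]$. The \emph{cavity field} $K\bv$ of a stable vector
is defined by
\[
(K\bv)_i\df\sum_{j\ne i}g_{ij}\,\E_iv_j.
\]

\begin{lemma}\label{stable}\leavevmode
\begin{enumerate}
\item[a)] If $\bv$ is stable, then so is $K\bv$.
\item[b)] For each $k\ge1$, the vectors $\mm k$ and $\xx k$ are stable.
\end{enumerate}
\end{lemma}

\begin{proof}
All these vectors are equivariant, since their definitions treat the sites
alike.

a) The $i$-th row is independent of $\F_i$. Hence, for $\F_i$-measurable
$Y_j\in L^2$,
\begin{equation}\label{iso}
\E\Big(\sum_{j\ne i}g_{ij}Y_j\Big)^2=\frac1N\sum_{j\ne i}\E Y_j^2.
\end{equation}
This gives $|(K\bv)_i|_2\le C$. The variable
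$Y\df\sum_{j\ge3}g_{2j}\E_2\E_1v_j$ is $\F_1$-measurable, and
\[
(K\bv)_2-Y=g_{21}\E_2v_1+\sum_{j\ge3}g_{2j}\E_2\Delta_1v_j.
\]
By (\ref{best}) and (\ref{iso}),
\[
|\Delta_1(K\bv)_2|_2^2\le\frac1N\Big(|v_1|_2^2+\sum_{j\ge3}|\Delta_1v_j|_2^2\Big)
\le\frac CN.
\]

b) Let $L$ be the operator norm of $\bg$. Each of its moments is bounded in
$N$, by Lemma \ref{gauss}~c). The first bound in (\ref{def}) holds because
$\mm k$ is bounded and $|x^{(k)}_j|_2^2=\E\|\xx k\|^2\le\E(L+b)^2$.

For the second, run the iteration with the first row and column of $\bg$ set to
zero, and mark the resulting $\F_1$-measurable vectors with a tilde. For
$j\ge2$,
\[
x_j^{(k)}-\tilde x_j^{(k)}=g_{j1}m_1^{(k)}
+\sum_{l\ge2}g_{jl}\big(m_l^{(k)}-\tilde m_l^{(k)}\big)
-b\big(m_j^{(k-1)}-\tilde m_j^{(k-1)}\big).
\]
Define $a_k,d_k\ge0$ by the unnormalized sums
\[
a_k^2\df\sum_{j\ge2}\big(m_j^{(k)}-\tilde m_j^{(k)}\big)^2,\qquad
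d_k^2\df\sum_{j\ge2}\big(x_j^{(k)}-\tilde x_j^{(k)}\big)^2.
\]
Since $\sum_jg_{j1}^2\le L^2$ and $|m_1^{(k)}|\le1$, we get
\[
a_0=a_1=0,\qquad d_k\le L+La_k+ba_{k-1},\qquad a_{k+1}\le\beta d_k.
\]
Thus $a_k,d_k\le C(1+L)^k$, with $C$ depending on $k$. By (\ref{best}),
\[
(N-1)\,|\Delta_1x_2^{(k)}|_2^2=\sum_{j\ge2}|\Delta_1x_j^{(k)}|_2^2
\le\E d_k^2\le C,
\]
and the same holds for $\mm k$, with $a_k$ in place of $d_k$.
\end{proof}

Stability allows us to read off an inner product from a single site.

\begin{lemma}\label{lln}
Let $\bu,\bv$ be bounded and stable. If $\E_1(u_1v_1)\doteq c$ for a constant
$c$, then $\ip\bu\bv\doteq c$.
\end{lemma}

\begin{proof}
The variables $w_i\df u_iv_i-c$ are uniformly bounded. Taking
$Y=(\E_1u_2)(\E_1v_2)-c$ in (\ref{best}) gives
$|\Delta_1w_2|_2\le|\Delta_1u_2|_2+|\Delta_1v_2|_2\to0$. Therefore
\[
\E\big(\ip\bu\bv-c\big)^2=\E[w_1w_2]+o(1)=\E[w_1\,\E_1w_2]+o(1)
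=\E[(\E_1w_1)\,w_2]+o(1).
\]
This tends to $0$, because $\E_1w_1\doteq0$.
\end{proof}

\section{Computation of the covariances and the adjoint of the cavity field}

\begin{lemma}\label{cov}
Let $\bu,\bv$ be stable. Conditionally on $\F_1$, the pair
$\big((K\bu)_1,(K\bv)_1\big)$ is centered Gaussian, and
\[
\E_1\big[(K\bu)_1(K\bv)_1\big]\doteq\ip\bu\bv.
\]
\end{lemma}

\begin{proof}
Both variables are linear in the first row of $\bg$, with $\F_1$-measurable
coefficients. So the pair is conditionally centered Gaussian, with covariance
$N^{-1}\sum_{j\ge2}(\E_1u_j)(\E_1v_j)$. For $j\ge2$,
\[
\big|u_jv_j-(\E_1u_j)(\E_1v_j)\big|_1
\le|\Delta_1u_j|_2\,|v_j|_2+|u_j|_2\,|\Delta_1v_j|_2\le CN^{-1/2}.
\]
The remaining term $u_1v_1/N$ of $\ip\bu\bv$ has $L^1$-norm at most $C/N$.
\end{proof}

The next lemma is the precise form of (\ref{idea}).

\begin{lemma}\label{dual}
Let $\bu,\bv$ be stable, and let $\bv$ be bounded. Then
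\[
\E\ip\bu{\bg\bv}=\E\ip\bu{K\bv}+\E\ip{K\bu}\bv+O(N^{-1/4}).
\]
\end{lemma}

\begin{proof}
We have
\begin{align*}
\E\ip\bu{\bg\bv}&=(N-1)\,\E\big[g_{12}\,u_1\,v_2\big],\\
\E\ip\bu{K\bv}&=(N-1)\,\E\big[g_{12}\,u_1\,(\E_1v_2)\big],\\
\E\ip{K\bu}\bv&=(N-1)\,\E\big[g_{12}\,(\E_2u_1)\,v_2\big],\\
0&=(N-1)\,\E\big[g_{12}\,(\E_2u_1)(\E_1v_2)\big].
\end{align*}
The first three lines follow from equivariance, using $g_{21}=g_{12}$ in the
third. The fourth holds because neither $\E_2u_1$ nor $\E_1v_2$ depends on
$g_{12}$. Adding the lines with signs $+,-,-,+$ gives
\[
\E\ip\bu{\bg\bv}-\E\ip\bu{K\bv}-\E\ip{K\bu}\bv
=(N-1)\,\E\big[g_{12}\,(\Delta_2u_1)(\Delta_1v_2)\big].
\]
As $|\Delta_1v_2|\le2$, we have $|\Delta_1v_2|_4^4\le4|\Delta_1v_2|_2^2\le C/N$.
By H\"older's inequality, the right-hand side is in absolute value at most
\[
N\,|g_{12}|_4\,|\Delta_2u_1|_2\,|\Delta_1v_2|_4
\le CN\cdot N^{-1/2}\cdot N^{-1/2}\cdot N^{-1/4}.\qedhere
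\]
\end{proof}

\section{Proof of Proposition \ref{overlap}}

Write $\zz k\df K\mm k$. We first show, together with (\ref{norm}), that the
field $\xx k$ of the iteration is close to this cavity field.

\begin{proposition}\label{cavity}
For every $k\ge1$, (\ref{norm}) holds and
\begin{equation}\label{key}
\lim_{N\to\infty}\E\|\xx k-\zz k\|^2=0.
\end{equation}
\end{proposition}

\begin{proof}
The vector $\mm1$ is deterministic, so $\xx1=\bg\mm1=\zz1$. Also
$\|\mm1\|^2=q$.

Suppose that both claims hold for $k$. By (\ref{key}), equivariance and the
Lipschitz property of $\Th$,
\begin{equation}\label{site}
\big|m_1^{(k+1)}-\Th(z_1^{(k)})\big|_2\to0.
\end{equation}
By Lemma \ref{cov} and (\ref{norm}), $z_1^{(k)}$ is centered Gaussian given
$\F_1$, with a variance that tends to $q$ in probability. Hence, for every
bounded continuous $F$,
\begin{equation}\label{law}
\E_1F(z_1^{(k)})\doteq EF(\sqrt qZ).
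\end{equation}
With $F=\Th^2$, (\ref{site}) and (\ref{law}) give
$\E_1\big[(m_1^{(k+1)})^2\big]\doteq q$. Lemma \ref{lln} then yields
(\ref{norm}) for $k+1$.

With $F=\Th'$, we see that $B\df\E_1\Th'(z_1^{(k)})\in[0,\beta]$ tends to $b$
in $L^2$. For any stable $\bu$,
\begin{align*}
\E\ip{K\bu}{\mm{k+1}}
&=\E\big[(K\bu)_1\Th(z_1^{(k)})\big]+o(1)\\
&=\E\Big[B\;\E_1\big[(K\bu)_1z_1^{(k)}\big]\Big]+o(1)\\
&=\E\big[B\,\ip\bu{\mm k}\big]+o(1)\\
&=b\,\E\ip\bu{\mm k}+o(1).
\end{align*}
The first line uses equivariance, (\ref{site}) and $|(K\bu)_1|_2\le C$. The
second is integration by parts, Lemma \ref{gauss}~a), for the pair
$\big((K\bu)_1,z_1^{(k)}\big)$ given $\F_1$. The third is Lemma \ref{cov}. The
fourth holds because $|\ip\bu{\mm k}|\le\|\bu\|$ and $\E\|\bu\|^2\le C$.

Now apply Lemma \ref{dual} with $\bv=\mm{k+1}$. Since
$\xx{k+1}=\bg\mm{k+1}-b\,\mm k$, we obtain, for every stable $\bu$,
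\[
\E\ip\bu{\xx{k+1}-\zz{k+1}}
=\E\ip{K\bu}{\mm{k+1}}-b\,\E\ip\bu{\mm k}+o(1)=o(1).
\]
By Lemma \ref{stable}, the vector $\bu=\xx{k+1}-\zz{k+1}$ is stable. This
choice gives (\ref{key}) for $k+1$.
\end{proof}

\begin{proof}[Proof of (\ref{inner})]
We now have (\ref{norm}), (\ref{site}) and (\ref{law}) for all $k\ge1$. We use
induction on $j$, treating all $k>j$ at once. Taking $F=\Th$ gives
\[
\E_1\big[m_1^{(1)}m_1^{(k+1)}\big]\doteq\sqrt q\,E\Th(\sqrt qZ)=\rho_1,
\]
so Lemma \ref{lln} settles $j=1$.

Suppose that $\ip{\mm j}{\mm k}\doteq\rho_j$, where $j<k$. By Lemma \ref{cov},
the pair $(z_1^{(j)},z_1^{(k)})$ is centered Gaussian given $\F_1$. Its
variances tend to $q$ and its covariance to $\rho_j$, in probability. The
expectation of a bounded continuous function of a centered Gaussian vector is
continuous in the covariance matrix, whether or not that matrix is singular.
Using (\ref{site}), we conclude that
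\[
\E_1\big[m_1^{(j+1)}m_1^{(k+1)}\big]
\doteq\E_1\big[\Th(z_1^{(j)})\Th(z_1^{(k)})\big]\doteq\psi(\rho_j)=\rho_{j+1}.
\]
Lemma \ref{lln} gives $\ip{\mm{j+1}}{\mm{k+1}}\doteq\rho_{j+1}$. This completes
the proof of Proposition \ref{overlap}, and hence of Theorem \ref{main}.
\end{proof}

\appendix

\section{Appendix}

We used three textbook facts, whose proofs we recall. For b), see also
\cite{Che}.

\begin{lemma}\label{gauss}
Let $F\in C^1(\mathbb R)$, with $F$ and $F'$ bounded.
\begin{enumerate}
\item[a)] For any centered Gaussian pair $(X,Y)$, possibly degenerate,
$E[XF(Y)]=E[XY]\,EF'(Y)$.
\item[b)] If $F$ is not constant, then $\Var F(Z)<EF'(Z)^2$.
\item[c)] The operator norm $L$ of $\bg$ satisfies $\sup_N\E L^p<\infty$ for
every $p\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Represent the pair as $Y=sZ$, $X=rZ+r'Z'$, and use
$E[ZF(sZ)]=sEF'(sZ)$.

b) Let $c_n$ be the coefficients of $F$ in the orthonormal Hermite basis. Then
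$\Var F(Z)=\sum_{n\ge1}c_n^2$ and $EF'(Z)^2=\sum_{n\ge1}nc_n^2$. Equality would
force $F$ to be affine, and a bounded affine function is constant.

c) The Euclidean unit sphere has a $1/4$-net $S$ with at most $9^N$ points, and
$L\le2\max_{y\in S}|y^T\bg y|$. Each $y^T\bg y$ is centered Gaussian with
variance at most $2/N$. So for $t\ge9$,
\[
\mathbb P(L\ge t)\le2\cdot9^Ne^{-Nt^2/16}\le2e^{-t^2/32}.\qedhere
\]
\end{proof}

\end{document}
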